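\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\CAT}{CAT}

\numberwithin{equation}{section}

\title[A non-compact convex hull of two points]{A non-compact convex hull \\ in a space of convex functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Basso, Krifka, and Soultanis proved that in a complete metric space with a conical geodesic bicombing, the closed convex hull of a finite set can fail to be compact. We give a short and elementary proof of their theorem. Our space consists of sequences of convex functions on the real line and carries the supremum metric. It is injective, its bicombing is given by one explicit formula, and the finite set has two elements.
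\end{abstract}

\maketitle

\section{Introduction}

A \textit{bicombing} \(\sigma\) on a metric space \((X,d)\) assigns to each pair of points \(x\), \(y\) a geodesic \(\sigma_{xy}\colon[0,1]\to X\) from \(x\) to \(y\). In the terminology of Descombes and Lang \cite{DL}, it is \textit{conical} if
\begin{equation}\label{eq:conical}
d(\sigma_{xy}(t),\sigma_{x'y'}(t))\leq (1-t)\,d(x,x')+t\,d(y,y')
\end{equation}
whenever \(x\), \(y\), \(x'\), \(y'\in X\) and \(t\in[0,1]\). Linear segments in normed spaces and geodesics in \(\CAT(0)\) spaces satisfy this inequality, and so it serves as a weak form of non-positive curvature. In a Banach space, compact sets have compact closed convex hulls. Gromov \cite[6.B\(_1\)(f)]{Gromov} asked about the \(\CAT(0)\) counterpart of this fact.

\begin{question}[Gromov]\label{qe:gromov}
Does every compact subset of a complete \(\CAT(0)\) space have a compact closed convex hull?
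\end{question}

The question makes sense for any bicombing. A set is \textit{\(\sigma\)-convex} if it contains the geodesic \(\sigma_{xy}\) as soon as it contains \(x\) and \(y\), and the \textit{closed \(\sigma\)-convex hull} of \(A\subset X\) is the smallest closed \(\sigma\)-convex set containing \(A\). Basso, Krifka, and Soultanis \cite[Theorem~1.2]{BKS} found a complete metric space with a conical bicombing in which this hull is non-compact for some finite set \(A\). The purpose of this note is to give a simpler proof of their result, in the following form.

\begin{theorem}\label{thm:main}
There are a complete metric space \(X\), a reversible conical bicombing \(\sigma\) on \(X\), and two points \(u\), \(v\in X\) such that the closed \(\sigma\)-convex hull of \(\{u,v\}\) is not compact. Moreover, \(X\) is injective.
\end{theorem}

The proof in \cite{BKS} adjoins formal midpoints to a finite set and defines a metric on the result by recursion. It then verifies the triangle inequality, estimates distances by counting lattice paths, and builds a bicombing on the completion. An injective example \cite[Theorem~6.2]{BKS} is obtained from this with an extension theorem of Basso \cite{Basso}.

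Question~\ref{qe:gromov} itself was recently answered in the negative by Goodwin \cite{Goodwin}, and Lytchak \cite{Lytchak} simplified the construction. Both papers give three-point examples, and these also imply \cite[Theorem~1.2]{BKS}. They build an infinite metric graph of girth at least \(2\pi\) in stages, prove a growth estimate to show that the process never stops, and apply Berestovskii's theorem to the Euclidean cone over the graph. Our argument does not reach the \(\CAT(0)\) case. For conical bicombings, however, it needs no recursive construction of the space, no counting, and no outside theorem.

The idea is as follows. Two convex functions can be averaged pointwise, or by averaging their epigraphs. For \(\abs{s+1}\) and \(\abs{s-1}\), the first average takes the value \(1\) at the origin and the second takes the value \(0\). In Section~\ref{sec:construction}, we average epigraphs but only combine points whose horizontal distance is at most \(\epsilon\). One such step differs from the pointwise average by at most \(\epsilon\). In Section~\ref{sec:not-totally-bounded}, we see that many steps nevertheless bring the value at the origin as close to \(0\) as we like. Running the construction for a null sequence of \(\epsilon\)'s simultaneously therefore destroys total boundedness. The proof is completed in Section~\ref{sec:proof}.

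Several ingredients have precedents. Descombes and Lang \cite[Examples~3.4 and~3.5]{DL} used convex \(1\)-Lipschitz functions, and the two geodesics just mentioned, to show that straight geodesics need not be unique. Basso and Miesch \cite[Example~4.4]{BM} obtained two conical bicombings on one space from vertical and horizontal interpolation of functions. Our averaging operation is an instance of the kernel average of Bauschke and Wang \cite{BW}, the kernel being the indicator function of an interval in the sense of convex analysis. Finally, escaping from a compact set through many short midpoint steps is also the mechanism of \cite[Section~4]{BKS}. Here a convex sequence takes the place of the lattice paths used there.

\section{Bicombings}

A \textit{geodesic} from \(x\) to \(y\) is a map \(\gamma\colon[0,1]\to X\) with \(\gamma(0)=x\), \(\gamma(1)=y\), and \(d(\gamma(r),\gamma(t))=(t-r)\,d(x,y)\) for \(0\leq r<t\leq 1\). It suffices to check
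\begin{equation}\label{eq:geodesic}
d(\gamma(r),\gamma(t))\leq (t-r)\,d(x,y)\qquad (0\leq r<t\leq 1),
\end{equation}
since a strict inequality would contradict the triangle inequality along \(x\), \(\gamma(r)\), \(\gamma(t)\), \(y\). A bicombing is \textit{reversible} if \(\sigma_{yx}(1-t)=\sigma_{xy}(t)\) holds identically. A metric space \(X\) is \textit{injective} if every \(1\)-Lipschitz map into \(X\), defined on a subset of a metric space \(B\), has a \(1\)-Lipschitz extension to \(B\).

\section{Construction of \((X,\sigma)\)}\label{sec:construction}

Let \(\F\) be the set of convex \(1\)-Lipschitz functions \(f\colon\R\to\R\) for which \(f(s)-\abs{s}\) is bounded. We write \(\norm{\cdot}\) for the supremum norm.

\begin{definition}
For \(f\), \(g\in\F\), \(t\in[0,1]\), and \(\epsilon>0\), put
\[
M^\epsilon_t(f,g)(s)=\inf\big\{(1-t)f(a)+tg(b)\ :\ (1-t)a+tb=s,\ \abs{a-b}\leq\epsilon\big\}.
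\]
The pairs \((a,b)\in\R^2\) that occur here are called \textit{admissible} for \((t,s)\).
\end{definition}

Directly from the definition,
\begin{equation}\label{eq:ends}
M^\epsilon_0(f,g)=f,\qquad M^\epsilon_1(f,g)=g,\qquad M^\epsilon_t(f,g)=M^\epsilon_{1-t}(g,f).
\end{equation}

\begin{lemma}\label{lem:average}
Fix \(\epsilon>0\) and write \(M_t=M_t^\epsilon\). For \(f\), \(g\), \(f'\), \(g'\in\F\) and \(t\in[0,1]\), the following holds:
\begin{enumerate}
\item\label{it:close} \((1-t)f+tg-\epsilon\leq M_t(f,g)\leq(1-t)f+tg\);
\item\label{it:member} \(M_t(f,g)\in\F\);
\item\label{it:conical} \(\norm{M_t(f,g)-M_t(f',g')}\leq(1-t)\norm{f-f'}+t\norm{g-g'}\);
\item\label{it:geodesic} \(\norm{M_t(f,g)-M_r(f,g)}\leq(t-r)\norm{f-g}\) for \(0\leq r<t\).
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{it:close} The pair \((s,s)\) is admissible for \((t,s)\), which gives the upper bound. In any admissible pair, both entries lie within \(\epsilon\) of \(s\). Since \(f\) and \(g\) are \(1\)-Lipschitz, this gives the lower bound.

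\eqref{it:member} A convex combination of pairs admissible for \((t,s)\) and \((t,s')\) is admissible for the same combination of \(s\) and \(s'\). Hence \(M_t(f,g)\) is convex, because \(f\) and \(g\) are. Adding \(h\) to both entries turns a pair admissible for \((t,s)\) into one admissible for \((t,s+h)\), so \(M_t(f,g)\) is \(1\)-Lipschitz. By \eqref{it:close}, it differs from \(\abs{s}\) by a bounded function.

\eqref{it:conical} The two infima run over the same pairs, and at each pair the two expressions differ by at most the right-hand side.

\eqref{it:geodesic} Put \(D=\norm{f-g}\), and let \((a,b)\) be admissible for \((r,s)\). Define \(c\), a point between \(a\) and \(b\), by \(tc=(t-r)a+rb\). Then \((a,c)\) is admissible for \((t,s)\). By convexity, \(tg(c)\leq(t-r)g(a)+rg(b)\), and \(g(a)\leq f(a)+D\). Therefore
\[
(1-t)f(a)+tg(c)\leq(1-r)f(a)+rg(b)+(t-r)D.
\]
Taking the infimum over \((a,b)\) yields \(M_t(f,g)\leq M_r(f,g)+(t-r)D\). The same inequality for the functions \(g\), \(f\) and the times \(1-t<1-r\) reads \(M_r(f,g)\leq M_t(f,g)+(t-r)D\), by \eqref{eq:ends}.
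\end{proof}

Now let \(X\) be the set of sequences \(x=(x_n)_{n\geq1}\) in \(\F\) such that \(x_n(s)-\abs{s}\) is bounded uniformly in \(n\) and \(s\). We set
\[
d(x,y)=\sup_{n\geq 1}\,\norm{x_n-y_n}
\qquad\text{and}\qquad
\sigma_{xy}(t)=\big(M^{2/n}_t(x_n,y_n)\big)_{n\geq1}.
\]

\begin{proposition}\label{prop:space}
The metric space \((X,d)\) is complete, and \(\sigma\) is a reversible conical bicombing on it.
\end{proposition}

\begin{proof}
Uniform limits of convex \(1\)-Lipschitz functions are convex and \(1\)-Lipschitz, so \(X\) is complete. Parts \eqref{it:close} and \eqref{it:member} of Lemma~\ref{lem:average} show that \(\sigma_{xy}(t)\in X\). The endpoints and reversibility are given by \eqref{eq:ends}. Taking the supremum over \(n\) in parts \eqref{it:conical} and \eqref{it:geodesic} gives \eqref{eq:conical} and \eqref{eq:geodesic}.
\end{proof}

\section{The hull of two points is not totally bounded}\label{sec:not-totally-bounded}

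Let \(u\), \(v\in X\) be the constant sequences
\[
u_n(s)=\abs{s+1},\qquad v_n(s)=\abs{s-1},
\]
and let \(H\) be the closed \(\sigma\)-convex hull of \(\{u,v\}\). We examine the numbers \(x_n(0)\) for \(x\in H\), first with \(x\) fixed and then with \(n\) fixed.

\begin{lemma}\label{lem:fixed-point}
Every \(x\in H\) consists of non-negative functions and satisfies \(\liminf_{n\to\infty}x_n(0)\geq1\).
\end{lemma}

\begin{proof}
The set of all \(x\in X\) with these two properties is closed and contains \(u\) and \(v\). It is also \(\sigma\)-convex. Indeed, \(M_t^\epsilon\) preserves non-negativity, and Lemma~\ref{lem:average}\eqref{it:close} gives
\[
\sigma_{xy}(t)_n(0)\geq(1-t)\,x_n(0)+t\,y_n(0)-\tfrac{2}{n}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:fixed-index}
For every \(n\geq1\), we have \(\inf_{x\in H}x_n(0)=0\).
\end{lemma}

\begin{proof}
For \(k\in\Z\), put \(\phi(k)=\inf_{x\in H}x_n(k/n)\). Then \(\phi\geq0\) by Lemma~\ref{lem:fixed-point}, and \(\phi(-n)=\phi(n)=0\) because \(u\), \(v\in H\). For \(x\), \(y\in H\), the midpoint \(\sigma_{xy}(\frac12)\) lies in \(H\). Using the admissible pair \((\frac{k-1}{n},\frac{k+1}{n})\), we get
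\[
\phi(k)\leq\sigma_{xy}(\tfrac12)_n(\tfrac kn)\leq\tfrac12\,x_n(\tfrac{k-1}{n})+\tfrac12\,y_n(\tfrac{k+1}{n}).
\]
As \(x\) and \(y\) vary independently, \(\phi(k)\leq\frac12\phi(k-1)+\frac12\phi(k+1)\). Thus \(\phi\) is a convex sequence, and \(\phi(0)\leq\frac12\phi(-n)+\frac12\phi(n)=0\).
\end{proof}

\begin{proposition}\label{prop:main}
\(H\) is not totally bounded.
\end{proposition}

\begin{proof}
Let \(F\subset H\) be finite. By Lemma~\ref{lem:fixed-point}, there is an \(n\) with \(x_n(0)>\frac34\) for all \(x\in F\). By Lemma~\ref{lem:fixed-index}, there is a \(y\in H\) with \(y_n(0)<\frac14\). Then \(d(x,y)>\frac12\) for all \(x\in F\). So no finite family of balls of radius \(\frac12\) centered in \(H\) covers \(H\).
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:space} and~\ref{prop:main} prove everything except injectivity. For this we use McShane's formula \cite{McShane}. Let \(A\) be a non-empty subset of a metric space \((B,d_B)\), and let \(\psi\colon A\to X\) be \(1\)-Lipschitz. For \(p\in B\), define
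\[
\Psi(p)_n(s)=\sup_{q\in A}\,\big(\psi(q)_n(s)-d_B(p,q)\big).
\]
The triangle inequality gives \(\abs{\Psi(p)_n(s)-\psi(q)_n(s)}\leq d_B(p,q)\) for every \(q\in A\). In particular, the supremum is finite and \(\Psi=\psi\) on \(A\). A real-valued supremum of convex \(1\)-Lipschitz functions is again convex and \(1\)-Lipschitz, so \(\Psi(p)\in X\). Finally, each term of the supremum is \(1\)-Lipschitz in \(p\), and hence so is \(\Psi\).
\end{proof}

As in \cite[Theorem~6.1]{BKS}, one can prescribe the number \(j\geq2\) of points and ask that their hull be the whole space. Indeed, \(H\) is complete, \(\sigma\) restricts to a conical bicombing on \(H\), and \(H\) is the closed \(\sigma\)-convex hull of any \(j\) points of \(\sigma_{uv}([0,1])\) that include \(u\) and \(v\).

\end{document}
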